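# Speed Limits in Quadrature: Energy Coherence and Entropy Production in Open Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy-based quantum speed limits bound the rate of change of an open system by the sum of a coherent term and a dissipative term. In the bound of Sekiguchi, Nakajima, Funo and Tajima, the coherent term is the quantum Fisher information of a state-dependent effective Hamiltonian. We show that, under the same assumptions, the effective Hamiltonian can be removed and the two contributions combine in quadrature, up to a remainder linear in the entropy production rate. Both constants in the resulting inequality are optimal. It is the endpoint of a one-parameter family that contains the previous additive bounds, and the best member of the family is strictly tighter than the Fisher-information–mobility bound whenever both terms of that bound are nonzero. We also derive a sharp companion bound whose only quantum correction is the skew information of the jump-rate operator. The quadrature bound holds for expectation values as well as for states.

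## 1 Introduction

A quantum speed limit restricts how quickly a state can change. For isolated systems the restriction comes from energy fluctuations [1], and for classical Markov processes it comes from entropy production and jump activity [2]. Funo, Shiraishi and Saito [3] joined the two for open quantum systems, and Van Vu and Saito [4] replaced the activity by the smaller mobility. Sekiguchi, Nakajima, Funo and Tajima (SNFT) [5] then replaced the energy variance by the quantum Fisher information and extended the result to observables.

A second line of work bounds the dissipative part of the motion through its force–current structure [6–9]. Bounds on the motion of the eigenvalues have recently been extended to feedback control [10]. In a third line, the speed is expressed through the Fisher information with respect to time [11]. For classical processes with constant rates, that quantity is bounded by the entropy produced since the initial time [12].

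Two concerns remain. First, the entropy-based bounds on the total speed add the coherent and dissipative speeds, as if the two motions could be parallel. Second, the Fisher information in Ref. [5] is that of $H+H_{\mathcal D}$, where $H_{\mathcal D}$ is constructed from the state and its velocity. It therefore does not measure the energy coherence of the state alone.

In this article we address both concerns by proving

$$
\|\dot\rho\|_1\le\sqrt{\mathcal F_\rho(H)+2\|\Gamma\|\,\dot\sigma}+\frac{\dot\sigma}{2}. \tag{1}
$$

Here $\mathcal F_\rho(H)$ is the Fisher information of the system Hamiltonian, $\dot\sigma$ is the entropy production rate, and $\|\Gamma\|$ is the largest total jump rate. Neither $2$ nor $1/2$ can be lowered, however much the other is raised. The speed that a bath adds to $\sqrt{\mathcal F_\rho(H)}$ is thus at most

$$
\dot\sigma\Big(\tfrac12+\|\Gamma\|/\sqrt{\mathcal F_\rho(H)}\Big).
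$$

This is linear in $\dot\sigma$, whereas the previous bounds allow a gain of order $\sqrt{\dot\sigma}$.

We also give a version for observables, an explicit amount by which the SNFT bound can be lowered, and a second bound free of $H_{\mathcal D}$ that is suited to large $\|\Gamma\|$. All examples are analytical.

## 2 Preliminaries

We consider a finite-dimensional system with $\hbar=1$. Its state is $\rho=\sum_a p_a\Pi_a>0$, with distinct eigenvalues $p_a$. The trace, Hilbert–Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$, and $\langle X\rangle=\mathrm{Tr}[\rho X]$.

### 2.1 GKSL equation

The dynamics is

$$
\dot\rho=-i[H,\rho]+\mathcal D[\rho],\qquad
\mathcal D[\rho]=\sum_k\gamma_kL_k\rho L_k^\dagger-\tfrac12\{\Gamma,\rho\},\qquad
\Gamma=\sum_k\gamma_kL_k^\dagger L_k ,
$$

with $\gamma_k>0$. All quantities may depend on time. Each channel $k$ has a reverse $\bar k$, possibly equal to $k$, and

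$$
L_{\bar k}=L_k^\dagger,\qquad [L_k,H]=\omega_kL_k. \tag{2}
$$

A jump increases the bath entropy by $s_k=\ln(\gamma_k/\gamma_{\bar k})$. The setting of Ref. [5] is $s_k=\beta\omega_k$. Our proofs also allow several baths.

Following Ref. [3], define

$$
\mathcal D_d[\rho]=\sum_a\Pi_a\mathcal D[\rho]\Pi_a,\qquad
H_{\mathcal D}=\sum_{a\ne b}\frac{i\,\Pi_a\mathcal D[\rho]\Pi_b}{p_b-p_a}.
$$

Then also $\dot\rho=-i[H+H_{\mathcal D},\rho]+\mathcal D_d[\rho]$.

### 2.2 Thermodynamic quantities

A transition is a triple $e=(k,a,b)$ with $L_e:=\Pi_aL_k\Pi_b\neq0$, and its reverse is $\bar e=(\bar k,b,a)$. Its flux, current and force are

$$
P_e=\gamma_kp_b\|L_e\|_2^2,\qquad J_e=P_e-P_{\bar e},\qquad
\phi_e=\ln\frac{P_e}{P_{\bar e}}=s_k+\ln\frac{p_b}{p_a}.
$$

The entropy production rate is [3, 5]

$$
\dot\sigma=-\mathrm{Tr}[\dot\rho\ln\rho]+\sum_ks_k\gamma_k\langle L_k^\dagger L_k\rangle=\tfrac12\sum_eJ_e\phi_e .
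$$

Let $g(x,y)=(x-y)/\ln(x/y)$ be the logarithmic mean. We use

$$
A=\sum_eP_e=\langle\Gamma\rangle,\qquad M=\sum_eg(P_e,P_{\bar e}),\qquad q=\frac12\sum_e\frac{J_e^2}{P_e+P_{\bar e}} .
$$

These are the activity, the mobility, and half the pseudo-entropy production rate [13]. The inequality $g(x,y)\le(x+y)/2$ and the Cauchy–Schwarz inequality give

$$
q\le\frac{\dot\sigma}{2},\qquad q\le A,\qquad 2q\le\sum_e|J_e|\le\sqrt{2\dot\sigma M}. \tag{3}
$$

A star on a sum means that transitions with $a=b$ and $s_k=0$ are omitted. If $\rho$ is nondegenerate, all transitions with $a=b$ are omitted. This defines $q_*$ and $M_*$, which satisfy (3) with the starred sum. The mobility used in Ref. [5] is $M_*$.

Expanding the definition of $\mathcal D_d$ gives

$$
\mathcal D_d[\rho]={\sum_e}^{*}\gamma_k\Big(L_e\rho L_e^\dagger-\tfrac12\{L_e^\dagger L_e,\rho\}\Big)
={\sum_e}^{*}J_e\frac{L_eL_e^\dagger}{\|L_e\|_2^2}. \tag{4}
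$$

The omitted terms equal $\gamma_kp_a[L_e,L_e^\dagger]$, so they vanish or cancel against their reverses. In particular, $\|\mathcal D_d[\rho]\|_1\le\sqrt{2\dot\sigma M_*}$.

### 2.3 Quantum fluctuations

Every Hermitian $Y$ can be written as $Y=\frac12\{\Lambda,\rho\}$ with $\Lambda$ Hermitian. For Hermitian $X$, the Cauchy–Schwarz inequality gives

$$
|\mathrm{Tr}[XY]|^2\le\langle X^2\rangle\langle\Lambda^2\rangle,\qquad
\|Y\|_1^2\le\langle\Lambda^2\rangle=\sum_{a,b}\frac{2\|\Pi_aY\Pi_b\|_2^2}{p_a+p_b}. \tag{5}
$$

For $Y=-i[K,\rho]$ we write $\Lambda=\Lambda_K$. The symmetric logarithmic derivative (SLD) Fisher information and the Wigner–Yanase skew information are

$$
\mathcal F_\rho(K)=\langle\Lambda_K^2\rangle,\qquad
I_\rho(K)=\tfrac12\|[\sqrt\rho,K]\|_2^2\le\tfrac14\mathcal F_\rho(K).
$$

For a fixed generator $K$, both are measures of asymmetry [14]. We denote the variance by $V_\rho(X)$.

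More generally, a standard operator monotone function $f$ defines a mean $m_{ab}=p_bf(p_a/p_b)$, which lies between $\min(p_a,p_b)$ and $(p_a+p_b)/2$ [15]. The inner product $\sum_{a,b}m_{ab}\mathrm{Tr}[X\Pi_aY\Pi_b]$ then gives

$$
\mathcal F^f_\rho(K)=\sum_{a,b}\frac{\|\Pi_a[K,\rho]\Pi_b\|_2^2}{m_{ab}},\qquad
V_\rho^f(X)=\sum_{a,b}m_{ab}\|\Pi_a(X-\langle X\rangle)\Pi_b\|_2^2 .
$$

The SLD choice $m_{ab}=(p_a+p_b)/2$ gives the smallest Fisher information.

### 2.4 The entropy-based speed limits

Let $v(X)=\mathrm{Tr}[X\dot\rho]$. The SNFT bounds [5] are

$$
|v(X)|\le\sqrt{\mathcal F^f_\rho(H+H_{\mathcal D})V^f_\rho(X)}+\sqrt{2\dot\sigma M_*(X)}, \tag{6}
$$

$$
\|\dot\rho\|_1\le\sqrt{\mathcal F_\rho(H+H_{\mathcal D})}+\sqrt{2\dot\sigma M_*}, \tag{7}
$$

where

$$
M_*(X)=\frac14{\sum_e}^{*}g(P_e,P_{\bar e})\left(\frac{\mathrm{Tr}\big[X[L_e,L_e^\dagger]\big]}{\|L_e\|_2^2}\right)^2 .
$$

The last term of (6) is a bound on $|\mathrm{Tr}[X\mathcal D_d[\rho]]|$. Inequality (7) implies the corresponding trace-norm bounds of Refs. [3, 4].

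The force–current method [6–8] gives $|\mathrm{Tr}[X\mathcal D[\rho]]|^2\le\dot\sigma\,\mathcal B(X)$, with

$$
\mathcal B(X)=\tfrac12\sum_{k,a,b}g(\gamma_kp_b,\gamma_{\bar k}p_a)\,\|\Pi_a[X,L_k]\Pi_b\|_2^2 .
$$

Replacing $g$ by the arithmetic mean gives the uncertainty relations of Refs. [8, 9]. Adding the Hamiltonian part by means of (5) yields

$$
|v(X)|\le\sqrt{\mathcal F_\rho(H)V_\rho(X)}+\sqrt{\dot\sigma\,\mathcal B(X)}. \tag{8}
$$

## 3 Main results

### 3.1 Speed limit of physical quantities

We treat both ways of writing $\dot\rho=-i[K,\rho]+\mathcal K[\rho]$ at once:

$$
(K,\mathcal K,q_{\mathcal K})=(H,\mathcal D,q)\qquad\text{or}\qquad(H+H_{\mathcal D},\mathcal D_d,q_*). \tag{9}
$$

**Theorem 1.** *Every Hermitian $X$ satisfies*

$$
|v(X)|\le\sqrt{\mathcal F_\rho(H)+4\|\Gamma\|q}\,\sqrt{V_\rho(X)}+q\,\|X-\langle X\rangle\|. \tag{10}
$$

*More generally, for either choice in (9), any $\lambda\in[0,1]$ and any real $c$,*

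$$
|v(X)|\le\sqrt{\mathcal F_\rho(K)+4\lambda^2\|\Gamma\|q_{\mathcal K}}\,\sqrt{\langle(X-c)^2\rangle}
+\lambda q_{\mathcal K}\|X-c\|+(1-\lambda)\,|\mathrm{Tr}[X\mathcal K[\rho]]|. \tag{11}
$$

The proof rests on an exact decomposition of the dissipator. Apart from a positive operator of trace $q$, the dissipator moves the state orthogonally to the Hamiltonian flow, at a speed controlled by $q$.

**Proposition 1.** *There are $R\ge0$ and a Hermitian $W$ such that*

1. $\mathcal D[\rho]=R-\frac12\{W,\rho\}$ *and* $\mathrm{Tr}R=q$;
2. $\langle W^2\rangle\le4\|\Gamma\|q$;
3. $\mathrm{Tr}\big[W[H,\rho]\big]=0$.

*Statements 1 and 2 do not use the second condition in (2).*

*Proof.* Define

$$
Z_k=\sum_{a,b}\tanh(\phi_e/2)\,L_e,\qquad
R=\sum_k\gamma_kZ_k\rho Z_k^\dagger,\qquad
W=\Gamma-\sum_k\gamma_k(L_k-Z_k)^\dagger(L_k-Z_k).
$$

Since $\tanh(\phi_e/2)=(\gamma_kp_b-\gamma_{\bar k}p_a)/(\gamma_kp_b+\gamma_{\bar k}p_a)$, comparing blocks shows that

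$$
Z_{\bar k}=-Z_k^\dagger,\qquad
T_k:=\gamma_k(L_k-Z_k)\rho=\gamma_{\bar k}\,\rho\,(L_k+Z_k),\qquad T_{\bar k}=T_k^\dagger. \tag{12}
$$

*Statement 1.* Using (12) and then relabeling $k\to\bar k$, we find

$$
(\Gamma-W)\rho=\sum_k\gamma_{\bar k}(L_k-Z_k)^\dagger\rho\,(L_k+Z_k)
=\sum_k\gamma_k(L_k+Z_k)\rho\,(L_k-Z_k)^\dagger .
$$

The Hermitian part of this identity is

$$
\tfrac12\{\Gamma-W,\rho\}=\sum_k\gamma_kL_k\rho L_k^\dagger-R,
$$

which is the claimed decomposition. Moreover,

$$
\mathrm{Tr}R=\sum_eP_e\tanh^2(\phi_e/2)=\tfrac12\sum_e(P_e+P_{\bar e})\tanh^2(\phi_e/2)=q .
$$

Because $\mathcal D[\rho]$ is traceless, also $\langle W\rangle=q$.

*Statement 2.* Put

$$
B_k=\sqrt{\gamma_k}\,Z_k\sqrt\rho,\qquad N_k=\sqrt{\gamma_k}\sum_{a,b}\operatorname{sech}(\phi_e/2)\,L_e .
$$

Then $\sum_k\|B_k\|_2^2=q$. We also have

$$
\gamma_k(L_k-Z_k)\sqrt\rho=\sqrt{\gamma_{\bar k}}\sqrt\rho\,N_k,
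$$

because the $(a,b)$ block of each side is $2\gamma_k\gamma_{\bar k}p_a\sqrt{p_b}\,L_e/(\gamma_kp_b+\gamma_{\bar k}p_a)$. Writing $W=\sum_k\gamma_k[L_k^\dagger Z_k+Z_k^\dagger(L_k-Z_k)]$, we obtain

$$
W\sqrt\rho=\sum_k\sqrt{\gamma_k}\,L_k^\dagger B_k-\sum_kB_{\bar k}N_k .
$$

Each sum is a block row times a block column. Taking the Hilbert–Schmidt norm of the factor formed by the $B_k$ and the operator norm of the other factor gives

$$
\|W\sqrt\rho\|_2\le\sqrt q\,\Big(\|\Gamma\|^{1/2}+\Big\|\sum_kN_k^\dagger N_k\Big\|^{1/2}\Big). \tag{13}
$$

The probability measure $d\nu(t)=\operatorname{sech}(\pi t)\,dt$ on $\mathbb R$ satisfies $\int e^{it\phi}d\nu(t)=\operatorname{sech}(\phi/2)$. Hence

$$
N_k=\int e^{its_k}\rho^{-it}\sqrt{\gamma_k}\,L_k\,\rho^{it}\,d\nu(t).
$$

For any unit vector $\psi$, convexity of the squared norm yields

$$
\sum_k\|N_k\psi\|^2\le\int\langle\psi|\rho^{-it}\Gamma\rho^{it}|\psi\rangle\,d\nu(t)\le\|\Gamma\| .
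$$

Substituting this into (13) proves statement 2.

*Statement 3.* For any family $Y=(Y_k)$ with $Y_{\bar k}=-Y_k^\dagger$, let

$$
W(Y)=\Gamma-\sum_k\gamma_k(L_k-Y_k)^\dagger(L_k-Y_k).
$$

By (12), the sum $\sum_k\mathrm{Re}\,\mathrm{Tr}[Y_k^\dagger T_k]$ changes sign under $k\to\bar k$, so it vanishes. Therefore

$$
\mathrm{Tr}[\rho\,W(Z+Y)]=q-\sum_k\gamma_k\langle Y_k^\dagger Y_k\rangle .
$$

Thus every positive definite state satisfies $q(\rho)=\max_Y\mathrm{Tr}[\rho\,W(Y)]$, where the maximum runs over a set that does not depend on $\rho$.

Now let $\rho_\theta=e^{-iH\theta}\rho\,e^{iH\theta}$. By (2), $e^{iH\theta}L_ke^{-iH\theta}=e^{-i\omega_k\theta}L_k$, so $\rho_\theta$ has the same fluxes as $\rho$. With $W=W(Z)$ held fixed,

$$
\mathrm{Tr}[\rho_\theta W]\le q(\rho_\theta)=q(\rho)=\mathrm{Tr}[\rho W].
$$

The left side is maximal at $\theta=0$. Its derivative vanishes there, which is statement 3. ∎

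*Proof of Theorem 1.* For the first choice in (9), take $R$ and $W$ from Proposition 1.

For the second choice, apply statements 1 and 2 to the dissipator (4), whose jump operators are the $L_e$. Its fluxes are the starred $P_e$, and its jump-rate operator is at most $\sum_b\Pi_b\Gamma\Pi_b\le\|\Gamma\|$. Its $W$ is a linear combination of the operators $L_e^\dagger L_e$, so it commutes with $\rho$.

In both cases $\mathrm{Tr}\big[W[K,\rho]\big]=0$, which means $\mathrm{Re}\langle W\Lambda_K\rangle=0$. Consequently,

$$
\dot\rho=\tfrac12\{\Lambda_K-\lambda W,\rho\}+\lambda R+(1-\lambda)\mathcal K[\rho],\qquad
\langle(\Lambda_K-\lambda W)^2\rangle\le\mathcal F_\rho(K)+4\lambda^2\|\Gamma\|q_{\mathcal K}.
$$

Take the trace against $X-c$, noting that $\dot\rho$ and $\mathcal K[\rho]$ are traceless. Bound the first term by (5), and the second by $|\mathrm{Tr}[(X-c)R]|\le q_{\mathcal K}\|X-c\|$. This proves (11). The first choice with $\lambda=1$ and $c=\langle X\rangle$ gives (10). ∎

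**Remark 1.** For the second choice, $W$ commutes with $\rho$. In every $f$-inner product it is then the logarithmic derivative of $\frac12\{W,\rho\}$, has squared norm $\langle W^2\rangle$, and is orthogonal to all off-diagonal operators. Hence (11) with $c=\langle X\rangle$ also holds with $\mathcal F^f_\rho$ and $V^f_\rho(X)$ for this choice.

**Remark 2.** The factor $\tanh(\phi_e/2)$ is the perturbation of rates used in classical uncertainty relations [13, 16]. The role of $N_k$ parallels that of the bounded auxiliary Hamiltonian in the continuity bound for the Fisher information [17]. Detailed-balance dissipators are known to be gradient flows of relative entropy in a transport metric [18]. Proposition 1 instead uses the gradient of $q$ in the SLD metric, which controls the trace norm through (5).

### 3.2 Speed limits for quantum states

**Theorem 2.** *The speed of the state satisfies*

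$$
\|\dot\rho\|_1\le\sqrt{\mathcal F_\rho(H)+4\|\Gamma\|q}+q\le\sqrt{\mathcal F_\rho(H)+2\|\Gamma\|\dot\sigma}+\frac{\dot\sigma}2 . \tag{14}
$$

*For either choice in (9) and any $\lambda\in[0,1]$,*

$$
\|\dot\rho\|_1\le\sqrt{\mathcal F_\rho(K)+4\lambda^2\|\Gamma\|q_{\mathcal K}}+\lambda q_{\mathcal K}+(1-\lambda)\|\mathcal K[\rho]\|_1 . \tag{15}
$$

*Proof.* Setting $X=\operatorname{sgn}(\dot\rho)$ and $c=0$ in (11) gives (15). The first choice with $\lambda=1$, together with $q\le\dot\sigma/2$, gives (14). ∎

Since $q\le A\le\|\Gamma\|$, the first bound in (14) stays finite when eigenvalues of $\rho$ approach each other or approach zero.

Consider a process of duration $\tau$ with total entropy production $\sigma$. Let $\overline{\mathcal F}$ be the time average of $\mathcal F_\rho(H)$, and let $\Gamma_{\max}=\sup_t\|\Gamma\|$. Integrating (14) and using the Cauchy–Schwarz inequality gives

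$$
\|\rho(\tau)-\rho(0)\|_1\le\sqrt{\tau^2\overline{\mathcal F}+2\tau\Gamma_{\max}\sigma}+\frac{\sigma}{2} .
$$

When rarely occupied levels have very large jump rates, $\|\Gamma\|$ is much larger than the mobility. The next theorem covers this regime, again without $H_{\mathcal D}$.

**Theorem 3.** *The full dissipator satisfies*

$$
\|\mathcal D[\rho]\|_1\le\sqrt{I_\rho(\Gamma)}+\sqrt{2\dot\sigma M}. \tag{16}
$$

*Proof.* Write $\mathcal D[\rho]=Y_1+Y_2$, where

$$
Y_1=\sqrt\rho\,\Gamma\sqrt\rho-\tfrac12\{\Gamma,\rho\},\qquad
Y_2=\sum_k\gamma_kL_k\rho L_k^\dagger-\sqrt\rho\,\Gamma\sqrt\rho .
$$

The blocks of $Y_1$ are $-\frac12(\sqrt{p_a}-\sqrt{p_b})^2\,\Pi_a\Gamma\Pi_b$. By (5) and $(\sqrt{p_a}-\sqrt{p_b})^2\le p_a+p_b$,

$$
\|Y_1\|_1^2\le\frac12\sum_{a,b}\frac{(\sqrt{p_a}-\sqrt{p_b})^4}{p_a+p_b}\|\Pi_a\Gamma\Pi_b\|_2^2\le I_\rho(\Gamma).
$$

Next let $S_k^\pm=\sqrt{\gamma_k}L_k\sqrt\rho\pm\sqrt{\gamma_{\bar k}}\sqrt\rho\,L_k$. Expanding the products shows that

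$$
Y_2=\tfrac12\sum_k\big(S_k^-S_k^{+\dagger}+S_k^+S_k^{-\dagger}\big),\qquad
\sum_k\|S_k^\pm\|_2^2=\sum_e\big(\sqrt{P_e}\pm\sqrt{P_{\bar e}}\big)^2 .
$$

Put $w_e=(\sqrt{P_e}+\sqrt{P_{\bar e}})^2$, $t_e=\tanh(|\phi_e|/4)$ and $h_e=|\phi_e|/(4t_e)$, with $h_e=1$ if $\phi_e=0$. Let $w=\sum_ew_e$, and let $\mathbb E$ denote the average with weights $w_e/w$. Hölder's inequality and direct substitution give

$$
\|Y_2\|_1^2\le w^2\,\mathbb E[t^2],\qquad 2\dot\sigma=4w\,\mathbb E[t^2h],\qquad M=\tfrac14w\,\mathbb E[1/h].
$$

Both $t_e^2$ and $h_e$ increase with $|\phi_e|$. Chebyshev's sum inequality and Jensen's inequality therefore give

$$
\mathbb E[t^2h]\,\mathbb E[1/h]\ge\mathbb E[t^2]\,\mathbb E[h]\,\mathbb E[1/h]\ge\mathbb E[t^2].
$$

Hence $\|Y_2\|_1^2\le2\dot\sigma M$, and (16) follows. ∎

The term $Y_1$ has the form of the coherent correction known from time-reversed and detailed-balance generators [19]. What the proof adds is that the classical mobility term bounds all of $Y_2$, including its off-diagonal part.

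**Remark 3.** By (2), $\Gamma$ commutes with $H$. Suppose that $H$ has nondegenerate levels $E_n$, with total jump rates $\Gamma_n$, and define

$$
\kappa=\max_{m\ne n}\frac{|\Gamma_m-\Gamma_n|}{|E_m-E_n|}.
$$

Evaluating the commutators in the energy basis gives $I_\rho(\Gamma)\le\kappa^2I_\rho(H)$. Theorem 3 then yields

$$
\|\dot\rho\|_1\le\Big(1+\frac\kappa2\Big)\sqrt{\mathcal F_\rho(H)}+\sqrt{2\dot\sigma M}. \tag{17}
$$

At weak coupling, $\kappa$ is small. The excess over the classical term is thus controlled by the energy coherence of the state itself.

### 3.3 Comparison with the previous entropy-based speed limits

**Corollary 1.** *Let $F=\mathcal F_\rho(H+H_{\mathcal D})$ and $C=\sqrt{2\dot\sigma M_*}$, so that the SNFT bound (7) is $\sqrt F+C$. Then*

$$
\|\dot\rho\|_1\le\sqrt F+C-\min\left\{\frac C4,\ \frac{M_*}{8\|\Gamma\|}\sqrt F\right\}. \tag{18}
$$

*In particular, the improvement over (7) is strict whenever both terms of (7) are nonzero.*

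*Proof.* We may assume $F,C>0$. Use the second choice in (15), with $\|\mathcal D_d[\rho]\|_1\le C$ and $q_*\le\min(\dot\sigma,C)/2$. Since $\sqrt{F+x}\le\sqrt F+x/(2\sqrt F)$,

$$
\|\dot\rho\|_1\le\sqrt F+C-\frac{\lambda C}{2}+\frac{\lambda^2\|\Gamma\|\dot\sigma}{\sqrt F}.
$$

Choose $\lambda=\min\{1,\,C\sqrt F/(4\|\Gamma\|\dot\sigma)\}$. The last term is then at most $\lambda C/4$, and $\lambda C/4$ equals the minimum in (18). ∎

For observables, set $c=\langle X\rangle$ in (11) and replace $|\mathrm{Tr}[X\mathcal K[\rho]]|$ by any upper bound $C_X$. The value $\lambda=0$ reproduces the earlier results:

- The second choice with $C_X=\sqrt{2\dot\sigma M_*(X)}$ gives (6), for every $f$ by Remark 1. This includes the refined state bound of Ref. [5], which is (6) at $X=\operatorname{sgn}(\dot\rho)$.
- The first choice with $C_X=\sqrt{\dot\sigma\mathcal B(X)}$ gives (8).

The minimum over $\lambda$ is therefore never worse than these bounds. If $\mathcal F_\rho(K)>0$, the derivative at $\lambda=0$ is $q_{\mathcal K}\|X-\langle X\rangle\|-C_X$. By (3), the improvement is strict whenever $\dot\sigma\|X-\langle X\rangle\|^2$ is positive and below $8M_*(X)$ or $4\mathcal B(X)$, respectively.

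These guarantees concern the optimized family. The endpoint (14) alone is not smaller than (7) in every case.

As an illustration, take a qubit with $H=\omega\sigma_z/2$, a single channel $L=\sigma_z$ of rate $\gamma$, and $\rho=(1+r\sigma_x)/2$, where $\omega>0$ and $0<r<1$. Then $H_{\mathcal D}=0$, $\mathcal F_\rho(H)=\omega^2r^2$ and $q=\gamma r^2$.

| Quantity | Value |
|---|---|
| Actual speed | $r\sqrt{\omega^2+4\gamma^2}$ |
| First bound in (14) | $r\sqrt{\omega^2+4\gamma^2}+\gamma r^2$ |
| SNFT bound (7) | $r(\omega+2\gamma)$ |

As the qubit relaxes, the relative error of (14) tends to zero, while that of (7) stays constant.

### 3.4 Optimality

**Theorem 4.** *The following statements hold within the single-bath setting of Ref. [5].*

*(i) Suppose that constants $c_1,c_2\ge0$ satisfy*

$$
\|\dot\rho\|_1\le\sqrt{\mathcal F_\rho(H)+c_1\|\Gamma\|\dot\sigma}+c_2\dot\sigma
$$

*for all finite-dimensional systems and states. Then $c_1\ge2$ and $c_2\ge1/2$.*

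*(ii) For any $u,\sigma_0,m>0$, there is a family of four-level systems along which*

$$
\mathcal F_\rho(H)\to0,\quad I_\rho(\Gamma)\to u^2,\quad\dot\sigma\to\sigma_0,\quad M\to m,\quad
\|\dot\rho\|_1\to u+\sqrt{2\sigma_0m}.
$$

*Along this family the right side of (7) diverges. So do the right sides of (6), for every $f$, and of (8), at $X=\operatorname{sgn}(\dot\rho)$.*

The proofs are in Appendices A and B. Part (i) shows that (1) is the best inequality of its form. Part (ii) shows that (16) is the best possible continuous bound in terms of $I_\rho(\Gamma)$, $\dot\sigma$ and $M$. It also shows that (16) can beat each of (6)–(8) by an unbounded factor.

## 4 Conclusion

We have shown that an open quantum system obeys

$$
\|\dot\rho\|_1\le\sqrt{\mathcal F_\rho(H)+2\|\Gamma\|\dot\sigma}+\frac{\dot\sigma}{2},
$$

with optimal constants, and that an analogous inequality holds for every observable. The quadrature comes from time-translation covariance: the part of the dissipator that can align with the Hamiltonian motion has trace norm at most $\dot\sigma/2$. Interpolation with the earlier estimates strictly improves the SNFT bound (7) whenever both of its terms are present. Theorem 3 gives a sharp bound that needs neither $H_{\mathcal D}$ nor $\|\Gamma\|$.

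We have not determined the exact maximal speed when $\mathcal F_\rho(H)$, $\dot\sigma$, $M$ and $\|\Gamma\|$ are all prescribed, and we leave this as future work.

## Appendix A: Proof of Theorem 4(i)

Both examples use one Hermitian channel with $\omega_k=0$, which satisfies detailed balance at any temperature.

**The constant $c_1$.** Take $H=0$, $L=\sigma_x$, $\gamma=1$ and $\rho=(1+r\sigma_z)/2$. Then

$$
\|\dot\rho\|_1=2r,\qquad \|\Gamma\|=1,\qquad \dot\sigma=r\ln\frac{1+r}{1-r}=2r^2+O(r^4).
$$

The assumed inequality reads $2r\le\sqrt{2c_1}\,r+O(r^2)$. Letting $r\to0$ gives $c_1\ge2$.

**The constant $c_2$.** On $\mathbb C^n\otimes\mathbb C^2$, take

$$
H=\Omega\sum_{j=0}^{n-1}j\,|j\rangle\langle j|\otimes1,\qquad L=1\otimes\sigma_x,\qquad\gamma=1,
$$

with $\Omega>0$, so that $\Gamma=1$. For an angle $x$ and a function $\mu$ on the circle, define

$$
|x\rangle=\frac1{\sqrt n}\sum_je^{-ijx}|j\rangle,\qquad \mathcal T_n(\mu)=\int_{-\pi}^{\pi}\mu(x)\,|x\rangle\langle x|\,dx .
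$$

Let $\mu_0(x)=\alpha e^{-|x|}$ on $[-\pi,\pi]$, extended periodically, and let $\mu_1(x)=e^{\epsilon}\mu_0(x-\epsilon)$ with $0<\epsilon<1$. Fix $\alpha$ by $\int(\mu_0+\mu_1)=1$, and take the positive definite state

$$
\rho=\sum_{l=0,1}\mathcal T_n(\mu_l)\otimes|l\rangle\langle l| .
$$

The Hamiltonian translates $x$ with velocity $\Omega$. Hence

$$
\dot\rho=\sum_l\mathcal T_n(\chi_l)\otimes|l\rangle\langle l|,\qquad \chi_l=-\Omega\mu_l'+\mu_{1-l}-\mu_l .
$$

The map $\mathcal T_n$ is a classical-to-quantum channel, and $|\mu_l'|=\mu_l$ almost everywhere. Monotonicity of the Fisher information and of the relative entropy gives

$$
\mathcal F_\rho(H)\le\Omega^2\sum_l\int\frac{\mu_l'^2}{\mu_l}=\Omega^2,\qquad
\dot\sigma=D(L\rho L\,\|\,\rho)\le\sigma_\epsilon:=\int(\mu_1-\mu_0)\ln\frac{\mu_1}{\mu_0}.
$$

The measurement $\frac n{2\pi}|y\rangle\langle y|\,dy$ maps $\mathcal T_n(\chi)$ to the Fejér mean of $\chi$, which converges to $\chi$ in $L^1$. Measurements do not increase the trace norm. With $\xi_l=-\operatorname{sgn}\mu_l'$, we thus have

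$$
\liminf_{n\to\infty}\|\dot\rho\|_1\ge\sum_l\int\xi_l\chi_l=\Omega+\eta_\epsilon,\qquad
\eta_\epsilon:=\int(\xi_0-\xi_1)(\mu_1-\mu_0).
$$

The assumed inequality now implies

$$
\Omega+\eta_\epsilon\le\sqrt{\Omega^2+c_1\sigma_\epsilon}+c_2\sigma_\epsilon .
$$

Letting $\Omega\to\infty$ gives $c_2\ge\eta_\epsilon/\sigma_\epsilon$.

The signs $\xi_0$ and $\xi_1$ differ only on $[0,\epsilon]$ and $[-\pi,-\pi+\epsilon]$, where $\xi_0-\xi_1$ equals $2$ and $-2$, respectively. Integrating over these two arcs gives

$$
\eta_\epsilon=4\alpha(\cosh\epsilon-1)(1-e^{\epsilon-\pi}).
$$

Furthermore, $\mu_1=\mu_0$ on $[-\pi+\epsilon,0]$ and $\mu_1=e^{2\epsilon}\mu_0$ on $[\epsilon,\pi]$. The two short arcs contribute $O(\epsilon^3)$ to $\sigma_\epsilon$, so

$$
\sigma_\epsilon=2\alpha\epsilon\,(e^{2\epsilon}-1)(e^{-\epsilon}-e^{-\pi})+O(\epsilon^3).
$$

Therefore $\eta_\epsilon/\sigma_\epsilon\to1/2$ as $\epsilon\to0$, and $c_2\ge1/2$. ∎

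## Appendix B: Proof of Theorem 4(ii)

Put $j=\sqrt{\sigma_0m/2}$ and $s=\sqrt{2\sigma_0/m}$. Choose $j_\pm>0$ with $j_--j_+=j$ and $j_-/j_+=e^s$. Let $\delta=\epsilon^3$. All limits below are taken as $\epsilon\to0$.

On the span of $|0\rangle,\dots,|3\rangle$, take $H=(s/\beta)|3\rangle\langle3|$ and the following channels, which satisfy (2) and detailed balance.

| Jump operator | Rate |
|---|---|
| $\lvert1\rangle\langle1\rvert$ | $u/\epsilon$ |
| $\lvert2\rangle\langle3\rvert$ | $j_-/\delta$ |
| $\lvert3\rangle\langle2\rvert$ | $j_+/\delta$ |

Let $\rho$ have the eigenvectors

$$
|\psi\rangle=\cos\epsilon\,|0\rangle+\sin\epsilon\,|1\rangle,\qquad
|\psi^\perp\rangle=-\sin\epsilon\,|0\rangle+\cos\epsilon\,|1\rangle,\qquad
|\pm\rangle=\frac{|2\rangle\pm|3\rangle}{\sqrt2},
$$

with eigenvalues

$$
p_\psi=(1-2\delta)(1-\epsilon^2),\qquad p_\perp=(1-2\delta)\epsilon^2,\qquad p_\pm=\delta(1\pm\delta).
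$$

**Saturation.** Both $\rho_{01}$ and $(\sqrt\rho)_{01}$ equal $\epsilon(1+o(1))$. Also $\rho_{11}=O(\epsilon^2)$, $\rho_{22}=\rho_{33}=\delta$, $\rho_{23}=\delta^2$ and $(\sqrt\rho)_{23}=O(\delta^{3/2})$. It follows that $\mathcal F_\rho(H)\le4\langle H^2\rangle\to0$ and

$$
I_\rho(\Gamma)=\frac{u^2}{\epsilon^2}\,|(\sqrt\rho)_{01}|^2+\frac{j^2}{\delta^2}\,|(\sqrt\rho)_{23}|^2\to u^2 .
$$

The first channel has fluxes $O(\epsilon)$ and forces $O(\ln(1/\epsilon))$, so its contributions to $\dot\sigma$ and $M$ vanish in the limit. The second channel has four transitions with fluxes tending to $j_-/4$, and their reverses have fluxes tending to $j_+/4$. Thus $\dot\sigma\to js=\sigma_0$ and $M\to2j/s=m$. Finally,

$$
\dot\rho\to-\frac u2\big(|0\rangle\langle1|+|1\rangle\langle0|\big)+j\big(|2\rangle\langle2|-|3\rangle\langle3|\big),
$$

whose trace norm is $u+2j=u+\sqrt{2\sigma_0m}$.

**Divergence of the previous bounds.** The limit of $\dot\rho$ is invertible, so $X=\operatorname{sgn}(\dot\rho)$ converges to the sign of that limit. In particular, $|\langle\psi|X|\psi^\perp\rangle|\to1$.

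The operator $-i[H+H_{\mathcal D},\rho]$ is the off-diagonal part of $\dot\rho$, and $\langle+|\dot\rho|-\rangle\to j$. Every mean $m_{ab}$ lies between $p_a$ and $p_b$. Hence, uniformly in $f$,

$$
\mathcal F_\rho^f(H+H_{\mathcal D})\ge\frac{2j^2+o(1)}{\epsilon^3},\qquad V^f_\rho(X)\ge(2+o(1))\,\epsilon^2 .
$$

The right sides of (6) and (7) therefore diverge.

For $L=|1\rangle\langle1|$ we have $|\langle\psi|[X,L]|\psi^\perp\rangle|\to1$, so

$$
\mathcal B(X)\ge(1+o(1))\,\frac u\epsilon\,g(p_\psi,p_\perp)=\frac{u+o(1)}{2\epsilon\ln(1/\epsilon)}\to\infty .
$$

Since $\dot\sigma\to\sigma_0>0$, the right side of (8) diverges as well. ∎
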